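\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of optimal Hamilton-type estimates]
{A short proof of the optimal Hamilton-type gradient estimates
and large time heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the localized Hamilton-type gradient
estimate of Chabi and Souplet for solutions $0<u\le M$ of the heat equation on
manifolds with Ricci curvature bounded below. It compares $|\nabla\log u|^2$
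with a quadratic polynomial in $\log(M/u)$, and then applies the result to
$M-u$.

We also give a short proof of their gradient estimate for the heat kernel,
which removes its logarithmic loss. By contrast, we show that the logarithmic
factors in the Hamilton-type estimate are necessary, already in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton's estimate \cite{Ham} bounds the logarithmic gradient of a solution
$0<u\le M$ of the heat equation in terms of $\log(M/u)$. Unlike the Li--Yau
inequality \cite{LY}, it contains no time derivative. It was first proved on
closed manifolds. It was later extended to complete manifolds in \cite{Kot},
and local versions were found in \cite{SZ,AT,DD}.

Chabi and Souplet \cite{CS} recently obtained a local estimate which is
stronger than these, in particular where $u$ is close to $M$. They deduced
that, under nonnegative Ricci curvature, the logarithmic gradient of the heat
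kernel obeys the Euclidean bound around a maximum point, up to a logarithmic
factor. Their proof, the only one we know of, is a Bernstein argument built on
a delicately chosen change of unknown. Two questions arise, the second of which
is left open in \cite[Remark~2.2(ii)]{CS}:
\begin{gather}
\text{Can these estimates be proved without such a construction?}\label{Q1}\\
\text{Are the logarithmic factors which they contain necessary?}\label{Q2}
\end{gather}

\noindent We answer both, by providing:

\smallskip
$\bullet$ a proof of the full local estimate of \cite{CS} by one maximum
principle argument, with a quadratic barrier and no cut-off function, followed
by the reflection $u\mapsto M-u$;

\smallskip
$\bullet$ a proof of the heat kernel estimate of \cite{CS} with no logarithmic
factor;

\smallskip
$\bullet$ examples showing that the local estimate is sharp as it stands on
$\R^n$.

\section{Main results}

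In what follows, $\cM$ is a complete connected Riemannian manifold without
boundary, of dimension $n\ge2$, with distance $d$ and heat kernel $G(x,y,t)$.
A \emph{solution} is a smooth solution of $u_t=\Delta u$. The positive
constants $c(\cdot)$, $C(\cdot)$ depend only on their arguments.
Theorems~\ref{thmG}--\ref{thmGlob} are numbered like their counterparts in
\cite{CS}.

\subsection{Gradient estimate for the heat kernel}

On $\R^n$ one has $|\nabla_xG|/G=d(x,y)/(2t)$. In general $G(\cdot,y,t)$ need
not have a critical point at $y$ \cite[Proposition~4.1]{CS}. Following
\cite{CS}, we therefore measure distances from a maximum point.

\begin{theorem}\label{thmG}
Assume $\Ric\ge0$, and let $y\in\cM$, $t>0$. Then $G(\cdot,y,t)$ attains its
maximum. If $\tilde y$ is any maximum point, then
\begin{equation}\label{G1}
\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le 14n^2\,\frac{d(x,\tilde y)}{t},
\qquad x\in\cM.
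\end{equation}
Moreover, for all $\delta>0$ and $x\ne\tilde y$,
\begin{equation}\label{G2}
\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le\frac{d(x,\tilde y)}{2t}
\Big\{1+\delta+C(n,\delta)\min\Big(1,\frac{\sqrt t}{d(x,\tilde y)}\Big)\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1 of \cite{CS} is \eqref{G2} with $\log(1+X)$ in place of $\min(1,X)$,
where $X=\sqrt t/d(x,\tilde y)$. It follows from \eqref{G2} because
$\min(1,X)\le\log(1+X)/\log2$. The Euclidean kernel shows that \eqref{G1} is
optimal up to the value of the constant.
\end{remark}

\subsection{Local and global Hamilton-type estimates}

Given $x_0\in\cM$, let $Q_{R,T}=B(x_0,R)\times(0,T]$. The bound found in
\cite{CS} is
\begin{equation}\label{defH}
H_0(s,t,R)=C(n)
\begin{cases}
\displaystyle\Big(\frac{|\log s|^2}{R^2}+\Big(\frac1t+k\Big)|\log s|\Big)s^2,
&0<s\le1/2,\\[3mm]
\displaystyle\frac{s^2}{R^2}+\Big(\frac1t+k\Big)s,&s>1/2,
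\end{cases}
\end{equation}
which we extend by continuity to $s=0$ and to $R=\infty$.

\begin{theorem}[Chabi--Souplet]\label{thmLoc}
Assume $\Ric\ge-k$ with $k\ge0$, and let $x_0\in\cM$, $R,T>0$. Every solution
with $0<u\le M$ in $Q_{R,T}$ satisfies
\begin{equation}\label{loc}
\frac{|\nabla u|^2}{u^2}\le H_0\big(\log(M/u),t,R\big)
\quad\text{in }Q_{R/2,T}.
\end{equation}
\end{theorem}

\begin{theorem}[Chabi--Souplet]\label{thmGlob}
Assume $\Ric\ge-k$ with $k\ge0$. Every solution with $0<u\le M$ in
$\cM\times(0,T)$ satisfies
\[
\frac{|\nabla u|^2}{u^2}\le H_0\big(\log(M/u),t,\infty\big)
\quad\text{in }\cM\times(0,T).
\]
\end{theorem}

The lower bound in \cite[Proposition~2.1]{CS} matches \eqref{defH} except for
the factors $|\log s|$. The next result shows that these cannot be dropped.

\begin{proposition}\label{propOpt}
Let $\cM=\R^n$, $k=0$ and $x_0=0$. For all $s,T>0$ and $R\in(0,\infty]$, there
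is a solution with $0<u<1$ in $Q_{R,T}$ such that
\[
u(0,T)=e^{-s}\quad\text{and}\quad
\frac{|\nabla u|^2}{u^2}(0,T)\ge c(n)H_0(s,T,R).
\]
\end{proposition}

\subsection{Discussion of the method and of earlier work}

Write $s=\log(M/u)$. The global estimate of \cite{Ham,Kot} and the local
estimate of \cite{SZ} are, respectively,
\begin{equation}\label{old}
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+2k\Big)s,\qquad
\frac{|\nabla u|^2}{u^2}\le C(n)\Big(\frac1{R^2}+\frac1t+k\Big)(1+s)^2.
\end{equation}
The local estimate of \cite{DD} has Hamilton's linear temporal part, but its
spatial part depends on $\inf u$.

In \cite{CS}, both lines of \eqref{defH} come from a single Bernstein argument
for the unknown $\int_0^sd\xi/g(\xi)$, where
\[
g(s)=\frac sR\log\Big(e+\frac1s\Big)
+\big(t^{-1/2}+k^{1/2}\big)\frac{s}{\sqrt{1+s}}\log^{1/2}\Big(e+\frac1s\Big).
\]
That argument uses a space-time cut-off, the Hessian term of Bochner's
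formula, and an asymptotic study of $g,g',g''$ at $0$ and at $\infty$. We need
none of these, for two reasons.

First, \emph{the first line of \eqref{defH} is the second line applied to
$M-u$}. Indeed, for small $s$ we have $(M-u)/u\approx s$ and
$\log(M/(M-u))\approx|\log s|$. So it is enough to prove the second line, and
there we are free to replace $s$ by $2+s$.

Second, after this shift the desired bound is itself a barrier, once $R^{-2}$
is replaced by a weight which blows up on $\partial B(x_0,R)$.

\begin{remark}
(i) The closest earlier argument is due to Arnaudon and Thalmaier
\cite[Section~6]{AT}. In probabilistic language, they prove an estimate like
the second one in \eqref{old} with a barrier of the form
$(t^{-1}+k+C\varphi^{-2})(4+s)^2$, where $\varphi$ vanishes on the boundary.
Our barrier is a variant of theirs in which only the spatial weight multiplies
the square, the temporal part being linear as in \cite{Ham}. Weights built on
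$R^2-d^2(\cdot,x_0)$ go back at least to \cite{CY}, and the treatment of the
cut locus is Calabi's \cite{Cal}.

(ii) In the global case, a bound invariant under $u\mapsto1-u$ has long been
known. Let $\Phi$ be the standard normal distribution function and
$I=\Phi'\circ\Phi^{-1}$. The reverse isoperimetric inequality of Bakry and
Ledoux \cite{BL} (see \cite[Proposition~2.1]{BGL}) gives
$|\nabla u|^2\le(\frac1{2t}+k)I(u)^2$ for $u=e^{t\Delta}u_0$ with
$0\le u_0\le1$. This is another route to Theorem~\ref{thmGlob}. We do not use
it, but its equality case is one of the two examples in
Section~\ref{secOpt}.

(iii) In the proof of Theorem~\ref{thmG}, the idea of bounding $G$ at earlier
times by its present maximum is taken from \cite{CS}. The final integration of
a square root is classical; see the introduction of \cite{BGL}. The new step
is to apply the Li--Yau inequality to both $G$ and $M-G$, which eliminates the
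time derivative.
\end{remark}

Theorems~\ref{thmLoc} and \ref{thmGlob} are proved in Section~\ref{secLoc},
Theorem~\ref{thmG} in Section~\ref{secG}, and Proposition~\ref{propOpt} in
Section~\ref{secOpt}.

\section{Proof of Theorems~\ref{thmLoc} and \ref{thmGlob}}\label{secLoc}

We use two textbook consequences of $\Ric\ge-k$ (see \cite{Li}). These are
Bochner's inequality for smooth functions $f$, and the Laplacian comparison,
valid away from the point $p$ and its cut locus:
\begin{equation}\label{tools}
\Delta|\nabla f|^2\ge2\nabla f\cdot\nabla\Delta f-2k|\nabla f|^2,\qquad
\Delta d(p,\cdot)\le\frac{n-1}{d(p,\cdot)}+\sqrt{nk}.
\end{equation}

\subsection{Proof of Theorem~\ref{thmLoc}}

Let $r=d(x_0,\cdot)$ and
\[
f=2+\log\frac Mu,\qquad w=|\nabla f|^2=\frac{|\nabla u|^2}{u^2},\qquad
a=\frac{128\,nR^2}{(R^2-r^2)^2},\qquad b=\frac1t+3k.
\]
In Steps 1 and 2 we show that
\begin{equation}\label{key}
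w\le af^2+bf\quad\text{in }Q_{R,T}.
\end{equation}

\smallskip
{\bf Step 1.} {\it The weight.}
Off the cut locus of $x_0$, the function $r^2$ is smooth. By \eqref{tools}, at
such points of $B(x_0,R)$,
\begin{equation}\label{r2}
|\nabla r^2|\le2R,\qquad \Delta r^2\le4n+2R\sqrt{nk}.
\end{equation}
Put $\rho=R^2-r^2$ and $q=R/\rho$, so that $a=128nq^2\ge(16q)^2$ and
$1/\rho\le q^2$. Then $|\nabla a|/a=2|\nabla r^2|/\rho\le4q$ and
\[
\frac{\Delta a}{a}=\frac{2\Delta r^2}{\rho}+\frac{6|\nabla r^2|^2}{\rho^2}
\le(8n+24)q^2+4q\sqrt{nk}\le(12n+24)q^2+k.
\]
Hence
\begin{equation}\label{weight}
|\nabla a|\le\tfrac14a^{3/2},\qquad \Delta a\le(a+k)a.
\end{equation}

If $x_1\in B(x_0,R)$ is a cut point of $x_0$, let $p$ be the midpoint of a
minimizing geodesic from $x_0$ to $x_1$, and let
$\tilde r=d(x_0,p)+d(p,\cdot)\ge r$. This function is smooth near $x_1$ and
equals $r$ at $x_1$. Since $d(p,x_1)=\tilde r(x_1)/2$, it satisfies \eqref{r2}
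at $x_1$, by \eqref{tools}. Using $\tilde r$ in place of $r$, we thus get a
smooth function $\tilde a\ge a$ near $x_1$ which, at $x_1$, equals $a$ and
satisfies \eqref{weight}.

\smallskip
{\bf Step 2.} {\it Maximum principle.}
We may assume that $u$ is smooth and positive on the compact set
$\overline B(x_0,R)\times[0,T]$. Indeed, it suffices to prove \eqref{key} for
$u(x,t+\eps)$ in $Q_{R-\eps,T-\eps}$ and to let $\eps\to0$. Then $w$ is
bounded and $f\ge2$, so
\[
F=w-af^2-bf
\]
tends uniformly to $-\infty$ as $r\to R$ or $t\to0$.

Suppose that \eqref{key} fails. Then $F$ has a positive maximum at some
$(x_1,t_1)\in Q_{R,T}$. If $x_1$ is a cut point of $x_0$, we replace $a$ by
$\tilde a$, and $F$ still has a positive local maximum there. Consequently
\[
\cL F(x_1,t_1)\ge0,\qquad\text{where }
\cL=\partial_t-\Delta+2\nabla f\cdot\nabla.
\]
From $f_t=\Delta f-w$ and \eqref{tools} we get
\[
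\cL f=w,\qquad \cL w=2\nabla f\cdot\nabla\Delta f-\Delta w\le2kw.
\]
At $(x_1,t_1)$ we have $F>0$, hence $f/t<w$ and $af^2<w$. Therefore, at this
point,
\[
\cL(bf)=bw-f/t^2>3kw
\]
and, by $f\ge2$ and \eqref{weight},
\begin{align*}
\cL(af^2)&=2(f-1)aw-f^2\Delta a+2f(f-2)\nabla f\cdot\nabla a\\
&\ge afw-(a+k)af^2-\tfrac12af\sqrt{af^2}\sqrt w\\
&\ge\big(\tfrac12f-1\big)aw-kw\ \ge\ -kw.
\end{align*}
Thus $\cL F<2kw+kw-3kw=0$ at $(x_1,t_1)$, a contradiction. This proves
\eqref{key}.

\smallskip
{\bf Step 3.} {\it Reflection and conclusion.}
Fix a point $(x,t)\in Q_{R/2,T}$. Let $s=\log(M/u(x,t))$ and
\begin{equation}\label{defh}
h(\xi)=\frac{\xi^2}{R^2}+\Big(\frac1t+k\Big)\xi,\qquad\xi\ge0.
\end{equation}
The function $h$ is increasing and $h(5\xi)\le25h(\xi)$. Since
$a(x)\le C_0/R^2$ with $C_0=228n$, inequality \eqref{key} gives, at $(x,t)$,
\begin{equation}\label{half}
|\nabla u|^2\le C_0\,u^2\,h\big(2+\log(M/u)\big).
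\end{equation}
If $s>1/2$, then $2+s\le5s$ and \eqref{loc} follows. If $s=0$, then $x$ is a
maximum point of $u(\cdot,t)$, so $\nabla u(x,t)=0$.

Let $0<s\le1/2$. We apply \eqref{half} to the positive solution $M+\eps-u$,
which is bounded by $M+\eps$, and let $\eps\to0$. This gives
\[
\frac{|\nabla u|^2}{u^2}\le C_0\,(e^s-1)^2\,
h\Big(2+\log\frac1{1-e^{-s}}\Big).
\]
Now $e^s-1\le2s$, $1-e^{-s}\ge s/2$ and $2+\log2\le4\log2\le4|\log s|$. So the
right-hand side is at most $4C_0s^2h(5|\log s|)\le100\,C_0s^2h(|\log s|)$.
This proves \eqref{loc}, with $C(n)=100\,C_0$. \qed

\subsection{Proof of Theorem~\ref{thmGlob}}

Given $(x,t)$, apply \eqref{loc} in $B(x,R)\times(0,t]$ and let $R\to\infty$.
\qed

\smallskip
For later use, we note that the same limit in \eqref{key} gives
\begin{equation}\label{keyglob}
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+3k\Big)\Big(2+\log\frac Mu\Big)
\end{equation}
for every solution with $0<u\le M$ in $\cM\times(0,T]$.

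\section{Proof of Theorem~\ref{thmG}}\label{secG}

We need two classical results of Li and Yau \cite{LY} for $\Ric\ge0$. The first
is the bound $G(x,y,t)\le C(n)|B(y,\sqrt t)|^{-1}e^{-d^2(x,y)/(5t)}$. It shows
that the positive function $G(\cdot,y,t)$ attains its maximum, and it is used
for nothing else. The second is that every positive solution $v$ in
$\cM\times(t_0,t]$ satisfies, at time $t$,
\begin{equation}\label{LY}
|\nabla v|^2\le vv_t+\frac{n}{2(t-t_0)}\,v^2.
\end{equation}

Fix $y$, $t$ and a maximum point $\tilde y$, and set
\[
u=G(\cdot,y,\cdot),\qquad m=u(\tilde y,t),\qquad
\sigma=\log\frac{m}{u(\cdot,t)}.
\]
Thus $\sigma\ge0$, $\sigma(\tilde y)=0$, and we have to estimate
$|\nabla\sigma|$.

\smallskip
{\bf Step 1.} {\it Two differential inequalities.}
By \eqref{LY}, $\partial_\tau u(x,\tau)\ge-nu(x,\tau)/(2\tau)$ for all
$\tau>0$, so $\tau^{n/2}u(x,\tau)$ is nondecreasing in $\tau$. Given any
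$\delta>0$, let $t_0=\delta t/(1+\delta)$, so that $t-t_0=t/(1+\delta)$. Then
\[
u\le(1+1/\delta)^{n/2}m<M:=e^{n/(2\delta)}m\quad\text{in }\cM\times(t_0,t].
\]
Inequality \eqref{keyglob}, with $k=0$ and initial time $t_0$, gives
\begin{equation}\label{A}
t|\nabla\sigma|^2\le(1+\delta)\Big(\sigma+2+\frac n{2\delta}\Big).
\end{equation}
Next we apply \eqref{LY} to $v=M-u$, use $v_t=-u_t\le nu/(2t)$, and divide by
$u^2$. We obtain
\begin{equation}\label{B}
t|\nabla\sigma|^2\le\frac n2\big(z+(1+\delta)z^2\big),\qquad
z=\frac vu=e^{\sigma+n/(2\delta)}-1.
\end{equation}

\smallskip
{\bf Step 2.} {\it Choice of $\delta$.}
We claim that
\begin{equation}\label{C}
t|\nabla\sigma|^2\le28n^2\sigma\quad\text{in }\cM.
\end{equation}
Since \eqref{A} and \eqref{B} hold for every $\delta>0$, we may choose $\delta$
separately at each point. Where $\sigma=0$, the function $\sigma$ is minimal
and $\nabla\sigma=0$. Where $\sigma>1$, \eqref{A} with $\delta=1$ gives
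$t|\nabla\sigma|^2\le(n+6)\sigma$. Where $0<\sigma\le1$, we take
$\delta=n/(2\sigma)$ in \eqref{B}. Then $z=e^{2\sigma}-1\le7\sigma$, and
\[
t|\nabla\sigma|^2\le\frac n2\Big(7+49\sigma+\frac{49n}2\Big)\sigma
\le28n^2\sigma .
\]

\smallskip
{\bf Step 3.} {\it Integration.}
Suppose that $t|\nabla\sigma|^2\le\alpha\sigma+\beta$ in $\cM$, for some
constants $\alpha,\beta>0$. The smooth function
$\psi=\sqrt{(\alpha\sigma+\beta)/t}$ satisfies $|\nabla\sigma|\le\psi$, hence
$|\nabla\psi|=\alpha|\nabla\sigma|/(2t\psi)\le\alpha/(2t)$. As
$\psi(\tilde y)=\sqrt{\beta/t}$, it follows that
\[
|\nabla\sigma(x)|\le\psi(x)\le\alpha\,\frac{d(x,\tilde y)}{2t}
+\sqrt{\frac\beta t},\qquad x\in\cM.
\]
By \eqref{C} we may take $\alpha=28n^2$ and let $\beta\to0$. This proves
\eqref{G1}, and therefore \eqref{G2} for $d(x,\tilde y)\le\sqrt t$. By
\eqref{A} we may also take $\alpha=1+\delta$ and
$\beta=(1+\delta)(2+\frac n{2\delta})$, which proves \eqref{G2} for
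$d(x,\tilde y)\ge\sqrt t$. With this $\beta$, the constant
$C(n,\delta)=\max(28n^2,2\sqrt\beta)$ works in both ranges. \qed

\section{Proof of Proposition~\ref{propOpt}}\label{secOpt}

Let $h$ be given by \eqref{defh} with $k=0$ and $t=T$. Recall that $\Phi$ is
the standard normal distribution function. The function
$I=\Phi'\circ\Phi^{-1}$ is positive and continuous on $(0,1)$, and
$I(p)\sim p\sqrt{2|\log p|}$ as $p\to0$ (see, e.g., \cite[Section~2]{BGL}).
Hence $I(p)^2\ge c\,p^2|\log p|$ for $0<p\le2/3$. Here and below, $c$ denotes
positive absolute constants.

For such $p$, set $\mu=|\log p|/R$, with $\mu=0$ if $R=\infty$, and consider
\[
v_1(x,t)=p\,e^{\mu x_1+\mu^2(t-T)},\qquad
v_2(x,t)=\Phi\Big(\frac{x_1+\sqrt{2T}\,\Phi^{-1}(p)}{\sqrt{2t}}\Big),
\]
where $x_1$ is the first coordinate of $x$. Both are solutions with values in
$(0,1)$ in $Q_{R,T}$. At $(0,T)$ both equal $p$, and
\[
|\nabla v_1|^2=\frac{p^2|\log p|^2}{R^2},\qquad
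|\nabla v_2|^2=\frac{I(p)^2}{2T}\ge c\,\frac{p^2|\log p|}{T}.
\]
So one of them, which we call $v$, satisfies
$|\nabla v(0,T)|^2\ge c\,p^2h(|\log p|)$.

\smallskip
$\bullet$ If $s>1/2$, take $p=e^{-s}<2/3$ and $u=v$. Then
$|\nabla u|^2/u^2\ge c\,h(s)$ at $(0,T)$.

\smallskip
$\bullet$ If $s\le1/2$, take $p=1-e^{-s}\in[s/2,s]$ and $u=1-v$. Then
$|\nabla u|^2/u^2\ge|\nabla v|^2\ge c\,s^2h(|\log s|)$ at $(0,T)$.

\smallskip
In both cases $u(0,T)=e^{-s}$, and the proposition follows from \eqref{defH}.
\qed

\end{document}
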